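\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{{\bf Algorithms for $D$-modules --- flat resolution, convergent solutions, and the solution complex}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\A}{{\bf A}}
\newcommand{\PP}{{\bf P}}
\newcommand{\Oan}{{\cal O}^{\rm an}}
\newcommand{\Fsc}{{\cal F}}
\newcommand{\Gsc}{{\cal G}}
\newcommand{\Lsc}{{\cal L}}
\newcommand{\Nsc}{{\cal N}}
\newcommand{\Homsc}{{\cal H}om}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\St}{St}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
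\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}

\begin{document}
\maketitle

\section{Introduction}

Our aim is to compute the holomorphic solutions, together with all their higher cohomology groups, of an arbitrary holonomic system with polynomial coefficients. The system may have irregular singularities.

Let $K\subset\C$ be the field of algebraic numbers and $A_n$ the Weyl algebra over $K$ in $x=(x_1,\dots,x_n)$. Let $M$ be a holonomic $A_n$-module given by generators and relations. Its solution complex is
$$
\Sol(M):=R\Homsc_{A_n}(M,\Oan),
$$
where $\Oan$ is the sheaf of holomorphic functions on $X=\C^n$. Its cohomology sheaves are constructible by Kashiwara \cite{K75}, and their stalks at $p$ are the groups $\Ext^j_{A_n}(M,\C\{x-p\})$. On regular modules, $\Sol$ is the functor of the Riemann--Hilbert correspondence.

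Oaku and Takayama \cite{OT} showed that restriction, tensor product, localization and local cohomology of holonomic modules are computable. In particular they computed the groups $\Ext^j_{A_n}(M,\C[[x]])$. This gives the groups with convergent coefficients when $M$ is regular. An example in \cite[Section 5]{OT} shows that the two differ in general, and for the convergent groups only the alternating sum of the dimensions is obtained there. To our knowledge, no algorithm has been given for these groups when $n\geq2$, nor for the complex $\Sol(M)$ itself, even for regular $M$.

Such an algorithm has to handle transcendental numbers, since $\Sol(M)$ contains the monodromy. We use {\em holonomic constants}, that is, values of solutions of linear ordinary differential equations over $K(t)$, with algebraic initial values, along paths free of singular points (Definition \ref{def:constant}). They have finite exact representations and can be evaluated to any precision. We prove the following for every holonomic $M$.
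\begin{enumerate}
\item
There is a computable exact sequence
$$
0\longrightarrow P_n\longrightarrow\cdots\longrightarrow P_0\longrightarrow M\longrightarrow0
$$
of {\em holonomic} modules in which each $P_j$ is flat over $K[x]$ and has no higher holomorphic solutions at any point (Theorem \ref{th:resolution}). Thus restriction, tensor product and $\Sol$ are derived functors within the category of holonomic modules.
\item
For $p\in K^n$, one can compute a finite complex of matrices whose cohomology groups are $\Ext^j_{A_n}(M,\C\{x-p\})$, together with its map to the complex of formal solutions (Algorithm \ref{alg:local}). The entries are quotients of holonomic constants.
\item
One can compute $\Sol(M)$ itself, as a complex of sheaves on a triangulation of $X$, by matrices of the same kind (Algorithm \ref{alg:global}). This gives finite complexes for the holomorphic, real analytic and hyperfunction solutions on semi-algebraic sets (Corollary \ref{cor:global}).
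\item
Computing the dimensions of the cohomology groups of $\Sol(M)$ on semi-algebraic sets is equivalent to deciding whether a holonomic constant is zero. Computing the dimensions of the groups in item 2 is equivalent to the special case $n=1$, $j=0$ (Theorem \ref{th:equivalence}).
\end{enumerate}
The algorithms in items 1--3 always terminate and use no zero test. We do not solve the zero test in item 4, whose decidability is an open question of transcendental number theory. Item 4 shows that this question about ordinary differential equations is the only remaining obstacle, and that it cannot be avoided. Without it we still obtain certified upper bounds for all the dimensions, which become exact after finitely many steps (Corollary \ref{cor:bounds}).

Our method is to take the convolution of $M$, in one variable at a time, with a Cauchy kernel multiplied by the square root of a rational function. The residue at the pole maps the convolution onto $M$. When the square root has enough branch points, a multiplicity estimate makes the convolution flat, and Artin's vanishing theorem removes its higher solutions. Then $\Sol(M)$ becomes a complex of sheaves of actual solutions. Whether a formal solution converges can be read off on a single line, and there it amounts to the vanishing of finitely many contour integrals.

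The idea of resolving by acyclic constructible objects is due to Beilinson \cite{Be} for perverse sheaves and to Nori \cite{No} for constructible sheaves. In particular, Nori embeds a constructible sheaf on affine space in one without cohomology, by induction on the coordinates. We need a different kind of acyclicity, namely at every stalk, and we need it effectively and for irregular modules. The use of a nontrivial local monodromy to identify two direct images is familiar from Katz's theory of convolution \cite{Ka}.

On the algorithmic side, bases of the formal solution groups were constructed by Takayama \cite{Ta}. Polynomial and rational solutions were treated in \cite{OTT}, and solutions in a holonomic module in \cite{TW}. In one variable, monodromy and Stokes matrices can be evaluated by the methods of \cite{CC}, \cite{vdH99}, \cite{vdH07}. Kenison et al.\ \cite{Ke} reduced the minimality problem for a class of second order recurrences to a zero test for integrals.

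We are concerned here with computability. We make no claim about efficiency, and the algorithms have not been implemented.

\section{Solution complexes and stratifications}\label{sec:prelim}

We collect the known results that will be used. Let $Z$ be a smooth variety over $K$. For a holonomic ${\cal D}_Z$-module $\Nsc$, the complex $\Sol(\Nsc)$ is defined on the complex manifold $Z(\C)$. We say that a bounded, algebraically constructible complex $F$ on a smooth variety satisfies the {\em support condition} if the support of ${\cal H}^j(F)$ has codimension at least $j$ for all $j$.
\begin{enumerate}
\item[(S1)]
$\Sol(\Nsc)$ satisfies the support condition. Call a Whitney stratification {\em adapted} to $\Nsc$ if the characteristic variety of $\Nsc$ lies in the union of the conormal bundles of the strata. Then the cohomology sheaves of $\Sol(\Nsc)$ are locally constant of finite rank on each stratum \cite{K75}.
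\item[(S2)]
$\Sol$ commutes with inverse images by smooth morphisms. If the characteristic varieties of $\Nsc$ and $\Nsc'$ meet only in the zero section, then $\Sol(\Nsc\otimes_{\cal O}\Nsc')\simeq\Sol(\Nsc)\otimes\Sol(\Nsc')$. This is the K\"unneth formula combined with the Cauchy--Kovalevskaya--Kashiwara theorem \cite[Chapter 4]{HTT}.
\item[(S3)]
For the projection $\varpi:\PP^1\times Z\to Z$ and a holonomic module $\Nsc$ on $\PP^1\times Z$, we have $\Sol(\varpi_+\Nsc)\simeq R\varpi_*\Sol(\Nsc)[1]$ \cite[Chapter 4]{HTT}.
\item[(S4)]
Let $\pi:Z\to Z'$ be an affine morphism of smooth varieties. If $F$ satisfies the support condition, then so does $R\pi_*F[\dim Z-\dim Z']$. This is Artin's theorem \cite[Th\'eor\`eme 4.1.1]{BBD}.
\end{enumerate}
None of these statements requires regularity.

Restrictions, tensor products and integrals of holonomic modules over Weyl algebras are computable \cite{OT}, \cite{OTdR}. Hence so is the direct image under a morphism from a principal open subset of an affine space to an affine space: tensor with the $\delta$-module of the graph and integrate. Characteristic cycles are computable by Gr\"obner bases \cite{Oa}.

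Semi-algebraic sets and maps in the input or output of an algorithm are defined over $K\cap\R$. We use semi-algebraic triangulations and Hardt's theorem \cite[Chapter 5]{BPR}. The latter concerns a continuous semi-algebraic map $\pi$ and a finite semi-algebraic partition of its source. It gives a finite semi-algebraic partition of the target such that, for each part $T$, there is a semi-algebraic homeomorphism $\pi^{-1}(T)\simeq T\times Z_T$ over $T$ which takes every member of the given partition to the product of $T$ with a subset of $Z_T$. Triangulations, Hardt trivializations and adapted stratifications are computable. Indeed, they exist with algebraic coefficients, and Tarski's algorithm decides whether a candidate has the required properties.

We denote by $e(M)$ the multiplicity of a holonomic $A_n$-module for the Bernstein filtration. Thus a good filtration satisfies $\dim F_k=e(M)k^n/n!+O(k^{n-1})$.

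\begin{lemma}\label{lem:mult}
The multiplicity does not increase on passing to a subquotient, and $e(M\boxtimes N)=e(M)e(N)$. If $x_1-c$ is injective on $M$, then the $A_{n-1}$-module $M/(x_1-c)M$ is holonomic of multiplicity at most $e(M)$.
\end{lemma}

\begin{proof}
The first assertions follow from the additivity and multiplicativity of Hilbert series. The image of $F_k$ in $M/(x_1-c)M$ has dimension at most $\dim F_k-\dim F_{k-1}$, so Bernstein's criterion applies \cite[Chapter 1]{Bj}.
\end{proof}

\begin{lemma}\label{lem:index}
For $p\in K^n$, one can compute the integer
$$
\chi_p(M):=\sum_j(-1)^j\dim_\C\Ext^j_{A_n}(M,\C\{x-p\}).
$$
\end{lemma}

\begin{proof}
Let $\sum m_Z[T^*_ZX]$ be the characteristic cycle of $M$. Kashiwara's index theorem \cite{BDK} gives
$$
\chi_p(M)=\sum_Z(-1)^{n-\dim Z}m_Z\,{\rm Eu}_Z(p).
$$
If $Z$ is a point, the Euler obstruction ${\rm Eu}_Z$ is its indicator function. Otherwise ${\rm Eu}_Z(p)$ is the alternating sum of the multiplicities at $p$ of the general polar varieties of $Z$ \cite{LT}. These are computed by Gr\"obner bases, using linear projections with indeterminate coefficients.
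\end{proof}

\section{Convolution and flat modules}\label{sec:flat}

Let $\Sigma=\{a_1,\dots,a_m\}$ be a subset of $K\setminus\{0\}$ with $m=2l>0$ elements. Put
$$
h(z):=\prod_{j=1}^m(z-a_j),\qquad g(z):=\prod_{j=1}^l\frac{z-a_j}{z-a_{l+j}},
$$
and consider the holonomic $A_1$-modules
$$
E:=K[z,h^{-1}]\,g^{1/2}\quad\subset\quad G=G_\Sigma:=K[z,(zh)^{-1}]\,g^{1/2}.
$$
The quotient $G/E$ is isomorphic to $A_1/A_1z$. Note that $g$ is a unit of $K[z,h^{-1}]$ and that $g(\infty)=1$.

\begin{lemma}\label{lem:kernel}
The module $E$ is simple and $e(E)\geq m$. The module $G$ is flat over $K[z]$ and over $K[\partial_z]$.
\end{lemma}

\begin{proof}
Differentiation lowers a nonzero order of vanishing by exactly one. Hence a nonzero submodule of $E$ contains an element of order zero at any given point outside $\Sigma$. At a point of $\Sigma$ the orders lie in $\frac12+\Z$, so the submodule contains elements of arbitrarily low order there. Thus it agrees with $E$ after localization at each maximal ideal of $K[z]$, and $E$ is simple.

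The elements $z^j\partial_z^kg^{1/2}$ with $0\leq j<m$ and $k\geq0$ are linearly independent. Indeed, in a relation $\sum r_k(z)\partial_z^kg^{1/2}=0$, comparison of orders shows that the last nonzero $r_k$ vanishes at all $m$ points of $\Sigma$. This gives $e(E)\geq m$.

Clearly $G$ has no $K[z]$-torsion. It has no $K[\partial_z]$-torsion, because its nonzero elements are branched, whereas solutions of equations with constant coefficients are entire.
\end{proof}

\begin{definition}
The {\em convolution} of an $A_n$-module $M$ with $G$ in the $i$-th variable is
$$
M*_iG:=M\otimes_{K[\partial_i]}G,
$$
where $\partial_i$ acts on $G$ as $\partial_z$. The element $x_i$ acts by $x_i\otimes1+1\otimes z$, and the other generators of $A_n$ act on the first factor.
\end{definition}

Thus $M*_iG$ is the cokernel of the operator
$$
\alpha:=\partial_i\otimes1-1\otimes\partial_z
$$
on $M\otimes_KG$. This operator is injective, since its kernel is $\Tor_1^{K[\partial_i]}(M,G)=0$. Hence $M*_iG$ is the whole direct image of $M\boxtimes G$ under the map
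\begin{equation}\label{eq:add}
(x,z)\longmapsto(x_1,\dots,x_i+z,\dots,x_n).
\end{equation}
In particular it is holonomic and computable when $M$ is holonomic. Convolution with $A_1/A_1z=K[\partial_z]$ is the identity functor, so $G\to G/E$ induces a surjection
\begin{equation}\label{eq:surj}
M*_iG\longrightarrow M.
\end{equation}

For $0\leq i\leq n$ we consider the following condition on $M$. It is empty for $i=0$.
\begin{enumerate}
\item[$({\rm F}_i)$]
For all $c\in K^i$ and $1\leq j\leq i$, multiplication by $x_j-c_j$ is injective on $M/(x_1-c_1,\dots,x_{j-1}-c_{j-1})M$.
\end{enumerate}

\begin{proposition}\label{prop:F}
Let $M$ be holonomic and satisfy $({\rm F}_{i-1})$. If $m>e(M)$, then $M*_iG$ satisfies $({\rm F}_i)$.
\end{proposition}

\begin{proof}
Since $G$ is flat over $K[\partial_z]$, the module $M*_iG$ satisfies $({\rm F}_{i-1})$. Fix $c\in K^i$ and put
$$
N:=M/(x_1-c_1,\dots,x_{i-1}-c_{i-1})M.
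$$
This is a holonomic module in $x_i,\dots,x_n$ with $e(N)\leq e(M)$. We must show that $x_i-c_i$ is injective on $N*_iG$.

On $N\otimes_KG$, the operator $\beta:=x_i\otimes1+1\otimes z-c_i$ commutes with $\alpha$. Both are injective by Lemma \ref{lem:kernel}. Their Koszul complex therefore gives
$$
\Ker(\beta\mid\Coker\alpha)\simeq\Ker(\alpha\mid\Coker\beta).
$$
Use $z=c_i-x_i$ as a coordinate in place of $x_i$; this does not change $e(N)$. Then $\Coker\beta=N[(zh)^{-1}]\,g^{1/2}$, and $\alpha$ acts on it as $-\partial_z$.

Suppose that $\partial_z$ kills a nonzero element of this module. Let $Q$ be the module which this element generates over the Weyl algebra in $x_{i+1},\dots,x_n$. The multiplication map
$$
K[z]\otimes_KQ\longrightarrow N[(zh)^{-1}]\,g^{1/2}
$$
is injective, as one sees by applying $\partial_z$ repeatedly to a relation. Inverting $h$ and multiplying by $g^{-1/2}$, we get an embedding
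$$
E\boxtimes Q\longrightarrow N[(zh)^{-1}].
$$
As an $A_1$-module, $E\boxtimes Q$ is a direct sum of copies of $E$, which is simple and has no $K[z]$-torsion. It therefore maps to zero in the cokernel of $N\to N[(zh)^{-1}]$, which is a $K[z]$-torsion module. Thus $E\boxtimes Q$ is a subquotient of $N$. It follows that $Q$ is holonomic and
$$
e(M)\geq e(N)\geq e(E)e(Q)\geq m,
$$
a contradiction.
\end{proof}

\begin{proposition}\label{prop:flat}
A holonomic module $M$ satisfying $({\rm F}_n)$ is flat over $K[x]$.
\end{proposition}

\begin{proof}
All Tor groups here are over $K[x]$. The Koszul complex shows that $\Tor_j(M,K[x]/\mathfrak m)=0$ for $j>0$ and every maximal ideal $\mathfrak m$.

Let $\mathfrak p$ be a prime ideal with residue field $\kappa(\mathfrak p)$. The restriction of $M$ to the smooth part of the variety of $\mathfrak p$ has holonomic cohomology modules. These are all vector bundles on a dense open subset, where their fibers are the groups $\Tor_j(M,K[x]/\mathfrak m)$. Hence $\Tor_j(M,\kappa(\mathfrak p))=0$ for $j>0$.

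Suppose that the flat dimension $j\leq n$ of $M$ is positive. Then $\Tor_j(M,K[x]/\mathfrak p)\neq0$ for some $\mathfrak p$. Since $\Tor_{j+1}(M,\cdot)=0$, this group embeds in $\Tor_j(M,\kappa(\mathfrak p))$, a contradiction.
\end{proof}

\section{Local solvability and holonomic resolution}\label{sec:resolution}

\begin{definition}
A holonomic $A_n$-module $P$ is {\em locally solvable} if $\Ext^j_{A_n}(P,\C\{x-p\})=0$ for all $j>0$ and all $p\in\C^n$.
\end{definition}

Flatness does not imply this property (Example \ref{ex:exp}). We shall obtain it by a suitable choice of the positions of the points of $\Sigma$.

Put $X_i:=\A^i\times(\PP^1)^{n-i}$, and let $M^{(i)}$ be the direct image of $M$ under the affine open embedding $\A^n\to X_i$. It is holonomic, and is computable on each standard affine chart. Consider the following condition on $M$.
\begin{enumerate}
\item[$({\rm C}_i)$]
For every $y\in\C^i$, the restriction of $\Sol(M^{(i)})$ to the fiber $\{y\}\times(\PP^1)^{n-i}$ satisfies the support condition on that fiber.
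\end{enumerate}
Every holonomic module satisfies $({\rm C}_0)$ by (S1), and $({\rm C}_n)$ is local solvability.

Fix $i\geq1$, put $Y:=(\PP^1)^{n-i}$, and let $\pi:\PP^1\times Y\to Y$ be the projection. Let $\Gsc$ be the extension by zero to $\PP^1$ of the local system $\C g^{1/2}$ on $\PP^1\setminus(\Sigma\cup\{0\})$. For $b\in\C$, let $\Gsc_b$ be its inverse image on $\PP^1\times Y$ under the function $b-x_i$.

\begin{lemma}\label{lem:fiber}
Let $y=(y',b)\in\C^{i-1}\times\C$, and let $F$ be the restriction of $\Sol(M^{(i-1)})$ to $\{y'\}\times\PP^1\times Y$. Then
$$
\Sol\bigl((M*_iG)^{(i)}\bigr)\big|_{\{y\}\times Y}\simeq R\pi_*(F\otimes\Gsc_b)[1].
$$
\end{lemma}

\begin{proof}
Put $W:=\A^{i-1}\times\PP^1\times\A^1\times Y$, with coordinates $x_i$ and $y_i$ on the two middle factors. Let $q:W\to X_{i-1}$ forget $y_i$, and let $\varpi:W\to X_i$ forget $x_i$. The function $z=y_i-x_i$ is a smooth morphism $W\to\PP^1$.

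Let $\overline G$ be the connection ${\cal O}_{\PP^1}(*(\Sigma\cup\{0\}))\,g^{1/2}$. It is regular, has no singularity at $\infty$, and satisfies $\Sol(\overline G)=\Gsc$. Put
$$
\Lsc:=q^*M^{(i-1)}\otimes_{\cal O}z^*\overline G.
$$
The first factor is localized along all the divisors at infinity of $W$. So $\Lsc$ is the direct image of its restriction to $\A^{n+1}$. In the coordinates $(x,z)$ this restriction is $M\boxtimes G$, and $\varpi$ is the map (\ref{eq:add}). Hence $\varpi_+\Lsc=(M*_iG)^{(i)}$.

The characteristic covectors of $q^*M^{(i-1)}$ have no $dy_i$-component. A nonzero characteristic covector of $z^*\overline G$ lies over a point where $x_i$ is finite, and is a multiple of $dy_i-dx_i$. Thus (S2) applies and gives
$$
\Sol(\Lsc)\simeq q^{-1}\Sol(M^{(i-1)})\otimes z^{-1}\Gsc.
$$
The assertion follows from (S3) and proper base change.
\end{proof}

We say that a complex $F$ on $\PP^1\times Y$ is {\em trivial near} $c\in\C$ if there are a disc $\Delta$ centered at $c$ and a homeomorphism of $\Delta\times Y$ over $\Delta$, after which the cohomology sheaves of $F$ are constant on each set $\Delta\times\{s\}$.

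\begin{lemma}\label{lem:artin}
Let $F$ satisfy the support condition on $\PP^1\times Y$. Suppose that $F$ is trivial near $c=b-a$ for at least one $a\in\Sigma$. Then $R\pi_*(F\otimes\Gsc_b)[1]$ satisfies the support condition on $Y$.
\end{lemma}

\begin{proof}
Since $\Gsc_b$ is a sheaf, $F':=F\otimes\Gsc_b$ satisfies the support condition. Let $j$ be the inclusion of $(\PP^1\setminus\{c\})\times Y$. We claim that $F'\to Rj_*j^{-1}F'$ is an isomorphism. As $F'$ vanishes on $\{c\}\times Y$, we must show that the second complex vanishes there too.

In the given trivialization, $F$ is the inverse image of a complex $F_0$ on $Y$ \cite[Proposition 2.7.8]{KS}. Let $\Delta^*$ be a small punctured disc about $c$ and $U\subset Y$ an open set. The monodromy $T$ of $\Gsc_b$ on $\Delta^*$ is $-1$. Covering $\Delta^*$ by two sectors, we see that $R\Gamma(\Delta^*\times U,F')$ is, up to shift, the cone of $T-1=-2$ acting on $R\Gamma(U,F_0)$. This is zero, which proves the claim.

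It follows that $R\pi_*F'=R(\pi j)_*j^{-1}F'$. The morphism $\pi j$ is affine, so (S4) completes the proof.
\end{proof}

For an even integer $k>0$, put
$$
\Sigma_k:=\{u+v\ii\mid u,v\in\{1,\dots,k\}\}.
$$

\begin{proposition}\label{prop:C}
Let $M$ be holonomic and satisfy $({\rm C}_{i-1})$. One can compute an integer $d$ such that $M*_iG_{\Sigma_k}$ satisfies $({\rm C}_i)$ for every even $k>d$.
\end{proposition}

\begin{proof}
Compute a stratification of $X_{i-1}$ adapted to $M^{(i-1)}$, and restrict it to the open subset $\C^i\times Y$. Apply Hardt's theorem to this partition and the projection to $\C^i=\R^{2i}$. The resulting parts of $\C^i$ are described by sign conditions on real polynomials $\phi_1,\dots,\phi_s$. Let $d$ be the sum of their degrees.

Fix $y=(y',b)\in\C^{i-1}\times\C$. Let $\phi$ be the product of those polynomials $\phi_l(y',\cdot)$ on $\C=\R^2$ which are not identically zero. It is nonzero and has degree less than $k$. Hence it does not vanish at some point $c$ of the $k\times k$ grid $b-\Sigma_k$.

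All the $\phi_l(y',\cdot)$ then have constant sign on a disc $\Delta$ about $c$, so $\{y'\}\times\Delta$ lies in a single part. By (S1), the complex $F$ of Lemma \ref{lem:fiber} is trivial near $c$. Lemmas \ref{lem:fiber} and \ref{lem:artin} give the assertion.
\end{proof}

\begin{theorem}\label{th:resolution}
For every holonomic $A_n$-module $M$, one can compute an exact sequence
\begin{equation}\label{eq:resolution}
0\longrightarrow P_n\longrightarrow\cdots\longrightarrow P_1\longrightarrow P_0\longrightarrow M\longrightarrow0
\end{equation}
in which each $P_j$ is holonomic, flat over $K[x]$, and locally solvable.
\end{theorem}

\begin{proof}
Put $M_0:=M$ and $M_i:=M_{i-1}*_iG_{\Sigma_{k_i}}$, where $k_i$ is large enough for both Proposition \ref{prop:F} and Proposition \ref{prop:C}. By induction $M_i$ satisfies $({\rm F}_i)$ and $({\rm C}_i)$. Thus $P_0:=M_n$ is flat and locally solvable, and it maps onto $M$ by (\ref{eq:surj}).

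Repeat this with the successive kernels to obtain $P_1,\dots,P_{n-1}$, and let $P_n$ be the last kernel. For $j>0$, $p\in\C^n$ and any $K[x]$-module $N$, we have
\begin{align*}
\Ext^j_{A_n}(P_n,\C\{x-p\})&\simeq\Ext^{j+n}_{A_n}(M,\C\{x-p\}),\\
\Tor_j^{K[x]}(P_n,N)&\simeq\Tor_{j+n}^{K[x]}(M,N).
\end{align*}
These groups vanish because $A_n$ and $K[x]$ have global dimension $n$.

Kernels are computed by Gr\"obner bases. A surjection between two presented modules, once known to exist, can be found by enumerating matrices and testing them by Gr\"obner bases.
\end{proof}

The construction is summarized as follows.

\begin{algorithm}[A flat and locally solvable resolution]\label{alg:resolution}
\mbox{}\\
Input: a holonomic $A_n$-module $M$.\\
Output: the resolution (\ref{eq:resolution}).
\begin{enumerate}
\item Put $Z_0:=M$.
\item For $j=0$ to $n-1$ do
\begin{enumerate}
\item Put $P:=Z_j$.
\item For $i=1$ to $n$: compute $e(P)$ and the integer $d$ of Proposition \ref{prop:C} for $P$; choose an even $k$ with $k>d$ and $k^2>e(P)$; replace $P$ by $P*_iG_{\Sigma_k}$.
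\item Put $P_j:=P$. Compute a surjection $P_j\to Z_j$ and its kernel $Z_{j+1}$.
\end{enumerate}
\item Put $P_n:=Z_n$.
\end{enumerate}
\end{algorithm}

\begin{corollary}\label{cor:derived}
Put $\Fsc^j:=\Homsc_{A_n}(P_j,\Oan)$. Then $\Sol(M)$ is isomorphic in the derived category to the complex of constructible sheaves
\begin{equation}\label{eq:sheaves}
0\longrightarrow\Fsc^0\longrightarrow\Fsc^1\longrightarrow\cdots\longrightarrow\Fsc^n\longrightarrow0.
\end{equation}
Likewise $\Hom_{A_n}(P_\bullet,\C[[x-p]])$ computes the formal solution groups of $M$ at every $p\in\C^n$, and $P_\bullet\otimes_{K[x]}N$ computes $M\otimes^L_{K[x]}N$ for every $N$.
\end{corollary}

\begin{proof}
The $P_j$ are acyclic for each of these functors. For formal solutions this follows from flatness, since $\Ext^j_{A_n}(P,\C[[x-p]])$ is dual to $\Tor_j^{K[x]}(P,\C[x]/(x-p))$.
\end{proof}

\begin{example}\label{ex:exp}
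Let $n=1$ and $M=A_1/A_1(x^2\partial+1)$, the module of $e^{1/x}$. It is flat over $K[x]$. But $\chi_0(M)=-1$, so it is not locally solvable. Here $P=M*_1G$ is locally solvable for every $\Sigma$, because $b-\Sigma$ always contains a point other than $0$. Euler characteristics in Lemma \ref{lem:fiber} show that $P$ has $m+2$ independent holomorphic solutions at a general point and $m$ at the origin.
\end{example}

\section{Convergent power series solutions}\label{sec:local}

We first specify the numbers in which the output is expressed. For such numbers see also \cite{HK}.

\begin{definition}\label{def:constant}
Let $B$ be a square matrix over $K(t)$ without pole on $[0,1]$, and let $\Phi$ be the solution of $\Phi'=B\Phi$, $\Phi(0)=I$. A {\em holonomic constant} is a number ${}^tc\,\Phi(1)v$, where $c$ and $v$ are vectors over $K$. It is represented by the triple $(B,c,v)$. A {\em holonomic fraction} is a quotient of two holonomic constants with nonzero denominator.
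\end{definition}

Direct sums and tensor products of systems give representations of sums and products. The transition matrix of a system over $K(t)$ along a polygonal path, with vertices in $K$ and avoiding the poles, consists of holonomic constants. So do the integrals along such a path of $t^k$ times the fundamental matrix, as one sees by adjoining these integrals as unknowns. In particular $2\pi\ii$ is a holonomic constant.

A holonomic constant can be evaluated with any prescribed error bound \cite{CC}, \cite{vdH99}. Hence a nonzero one is recognized as nonzero in finite time. This allows the following substitute for a zero test.

\begin{lemma}\label{lem:linear}
Suppose that a matrix of holonomic fractions is given together with its rank $r$. Then one can compute a basis of its kernel, and a preimage of any vector of holonomic fractions that is known to lie in its image.
\end{lemma}

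\begin{proof}
Evaluate all the minors of size $r$ with increasing precision until one is seen to be nonzero. Then use Cramer's rule.
\end{proof}

Let $P$ be any holonomic $A_n$-module. By Gr\"obner bases we find a nonzero $f\in K[x]$ and a column $w={}^t(w_1,\dots,w_\rho)$ of elements of $P$ which is a basis of $P[f^{-1}]$ over $K[x,f^{-1}]$. Write $\partial_iw=B_iw$. For a formal or holomorphic solution $u$ of $P$, the vector $U:=u(w)$ satisfies the integrable system
\begin{equation}\label{eq:pfaff}
\partial_iU=B_i(x)U\qquad(i=1,\dots,n).
\end{equation}
Every element of $P$, multiplied by a power of $f$, lies in $\sum K[x]w_j$. Hence $U$ determines $u$. Moreover a formal solution $u$ converges if $U$ does, since $\C[[x]]$ is faithfully flat over $\C\{x\}$.

We work at a point of $K^n$, which we translate to the origin. Put
$$
V(P):=\Hom_{A_n}(P,\C[[x]])=\Hom_K(P/(x_1,\dots,x_n)P,\ \C).
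$$
The restriction algorithm of \cite{OT} gives a basis of $V(P)$ defined over $K$. The Taylor coefficients of $U$ are the values of the corresponding linear form on the classes of $\partial^\beta w/\beta!$, so they are computable linear forms on $V(P)$.

Choose $\lambda\in K^n\setminus\{0\}$ at which the lowest homogeneous part of $f$ does not vanish. For $u\in V(P)$ write $U=\sum_{k\geq0}U_k$ with $U_k$ homogeneous of degree $k$, and put $U_k:=0$ for $k<0$. The series $y_u(t):=\sum U_k(\lambda)t^k$ is a solution of
\begin{equation}\label{eq:ode}
\frac{dy}{dt}=\Bigl(\sum_{i=1}^n\lambda_iB_i(t\lambda)\Bigr)y.
\end{equation}

\begin{proposition}\label{prop:line}
A formal solution $u\in V(P)$ converges if and only if $y_u$ converges. The map $u\mapsto y_u$ is injective.
\end{proposition}

\begin{proof}
Suppose that $y_u$ converges. By the choice of $\lambda$, there are $r>0$ and a polydisc $\Pi$ centered at $\lambda$ such that $f(t\mu)\neq0$ for $0<|t|<2r$ and $\mu\in\Pi$. Then $y_u$ is holomorphic for $|t|<2r$. Pull back (\ref{eq:pfaff}) to $\{0<|t|<2r\}\times\Pi$ by $(t,\mu)\mapsto t\mu$. As $\Pi$ is contractible, this system has a unique single-valued solution $\widetilde U(t,\mu)$ with $\widetilde U(t,\lambda)=y_u(t)$. Let $\sum_{k\in\Z}\widetilde U_k(\mu)t^k$ be its Laurent expansion.

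Repeated use of (\ref{eq:pfaff}) gives rational matrices $R_\beta(t)$ with
$$
(\partial_\mu^\beta\widetilde U)(t,\lambda)=R_\beta(t)\,y_u(t).
$$
The formal series $\sum U_k(\mu)t^k$ satisfies the same identities with the same matrices. Hence $\widetilde U_k$ and $U_k$ have the same Taylor series at $\lambda$, and they agree on $\Pi$.

Cauchy's inequality in $t$ now gives $|U_k|\leq Cr^{-k}$ on a smaller polydisc about $\lambda$. Since $U_k$ is a polynomial of degree at most $k$, its expansion about $\lambda$ gives $|U_k|\leq C_1^{k+1}$ on the unit polydisc, with $C_1$ independent of $k$. So $U$ converges, and so does $u$. The converse is clear.

If $y_u=0$, then $U$ is a holomorphic solution of (\ref{eq:pfaff}) near the origin which vanishes at a point $t\lambda$ with $f(t\lambda)\neq0$. Hence $U=0$ and $u=0$.
\end{proof}

Let $\tau>0$ be a rational number with $f(t\lambda)\neq0$ for $0<|t|\leq\tau$. If $u$ converges, then $y_u$ is holomorphic near the disc $|t|\leq\tau$, and $y_u(\tau)\in\C^\rho$ determines $u$.

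\begin{proposition}\label{prop:test}
One can compute a finite system of linear equations on $V(P)\oplus\C^\rho$, with holonomic constants as coefficients, whose solution space is
$$
\{(u,y_u(\tau))\mid u\in\Hom_{A_n}(P,\C\{x\})\}.
$$
\end{proposition}

\begin{proof}
By (\ref{eq:ode}), each derivative of $y$ is a rational matrix times $y$. A linear relation over $K(t)$ among the first $\rho^2+1$ of these matrices gives a nonzero scalar operator $L$ which kills every formal or analytic solution of (\ref{eq:ode}). After multiplication by a rational function we may write
$$
L=\sum_{l=0}^dt^lq_l(t\partial_t),\qquad q_l\in K[s],\quad q_0q_d\neq0.
$$
The coefficients of a Laurent series $\sum_{k\in\Z}\gamma_kt^k$ killed by $L$ satisfy
\begin{equation}\label{eq:rec}
\sum_{l=0}^dq_l(k-l)\gamma_{k-l}=0\qquad(k\in\Z).
\end{equation}
Choose an integer $\nu\geq d$ such that all the integral roots of $q_0q_d$ lie in $[-\nu,\nu]$. A solution of (\ref{eq:rec}) which vanishes for $|k|\leq\nu$ vanishes identically. To see this, use $q_0$ for increasing indices and $q_d$ for decreasing ones.

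Let $\Gamma$ be the closed polygon with vertices $\tau,\ii\tau,-\tau,-\ii\tau$, and let $T$ be the transition matrix of (\ref{eq:ode}) along $\Gamma$. For $v\in\C^\rho$, let $\Phi(t)v$ be the solution with value $v$ at $\tau$, continued along $\Gamma$. Consider the equations
\begin{equation}\label{eq:test}
Tv=v,\qquad\int_\Gamma t^{-k-1}\Phi(t)v\,dt=2\pi\ii\,U_k(\lambda)\quad(|k|\leq\nu).
\end{equation}
They are linear in $(u,v)$, and their coefficients are holonomic constants. They hold if $u$ converges and $v=y_u(\tau)$.

Conversely, assume (\ref{eq:test}). Then $\Phi(t)v$ is single-valued on the punctured disc. Its Laurent coefficients and the vectors $U_k(\lambda)$ are two solutions of (\ref{eq:rec}) which agree for $|k|\leq\nu$. So they agree for all $k$. Hence $y_u$ converges and $y_u(\tau)=v$, and $u$ converges by Proposition \ref{prop:line}.
\end{proof}

For a general $P$ we do not know the rank of (\ref{eq:test}). If $P$ is locally solvable, however, the solution space has dimension $\chi_0(P)$, which is computable by Lemma \ref{lem:index}. Thus Lemma \ref{lem:linear} applies, and Corollary \ref{cor:derived} proves the correctness of the following algorithm.

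\begin{algorithm}[The convergent solution groups]\label{alg:local}
\mbox{}\\
Input: a holonomic $A_n$-module $M$ and $p\in K^n$.\\
Output: a complex $V^\bullet$ of finite dimensional spaces and a subcomplex $W^\bullet$, given by matrices of holonomic fractions, whose inclusion induces the natural maps
$$
\Ext^j_{A_n}(M,\C\{x-p\})\longrightarrow\Ext^j_{A_n}(M,\C[[x-p]]).
$$
\begin{enumerate}
\item Translate $p$ to $0$ and compute $P_\bullet$ by Algorithm \ref{alg:resolution}.
\item Compute the complex $V^\bullet:=V(P_\bullet)$, which is defined over $K$.
\item For each $j$, compute $\chi_0(P_j)$ and the equations (\ref{eq:test}) for $P_j$.
\item Find a basis of their solution space by Lemma \ref{lem:linear}. Its projection to $V^j$ is a basis of $W^j$.
\item Express the maps $W^j\to W^{j+1}$ in these bases by Lemma \ref{lem:linear}.
\end{enumerate}
\end{algorithm}

\section{The solution complex of a $D$-module}\label{sec:global}

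By a triangulation of $X$ we mean a finite semi-algebraic triangulation of the sphere $X\cup\{\infty\}$ with $\infty$ as a vertex. Its open simplices other than $\infty$ are called cells. Write $\sigma\leq\sigma'$ if $\sigma$ lies in the closure of $\sigma'$. The star $\St(\sigma):=\bigcup_{\sigma'\geq\sigma}\sigma'$ is a connected open subset of $X$.

Let $\Fsc$ be a sheaf which is constant on each cell, and put $\Fsc(\sigma):=\Gamma(\St(\sigma),\Fsc)$. By \cite[Section 8.1]{KS} we have
\begin{equation}\label{eq:star}
R\Gamma(\St(\sigma),\Fsc)\simeq\Fsc(\sigma)\simeq\Fsc_p\qquad(p\in\sigma),
\end{equation}
and such sheaves are equivalent to the diagrams formed by the spaces $\Fsc(\sigma)$ and the restriction maps $\Fsc(\sigma)\to\Fsc(\sigma')$ for $\sigma\leq\sigma'$. A bounded complex of such sheaves with finite dimensional stalks is therefore a finite collection of matrices.

\begin{algorithm}[The solution complex]\label{alg:global}
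\mbox{}\\
Input: a holonomic $A_n$-module $M$ and finitely many semi-algebraic subsets of $X$.\\
Output: a triangulation compatible with these subsets, and matrices of holonomic fractions which describe a complex of sheaves isomorphic to $\Sol(M)$ in the derived category.
\begin{enumerate}
\item
Compute $P_\bullet$ by Algorithm \ref{alg:resolution}. Choose one polynomial $f$ and bases $w^{(j)}$ of all the $P_j[f^{-1}]$, of lengths $\rho_j$, as in Section \ref{sec:local}. Write the image of $w^{(j+1)}$ in $P_j[f^{-1}]$ as $D_j(x)w^{(j)}$.
\item
Compute a triangulation compatible with the given subsets and with stratifications adapted to the $P_j$.
\item
Choose a point $p_\sigma\in K^n$ in each cell $\sigma$. Choose $\lambda_\sigma$ and $\tau_\sigma$ at $p_\sigma$ as in Section \ref{sec:local}, so that the disc $\{p_\sigma+t\lambda_\sigma\mid|t|\leq\tau_\sigma\}$ lies in $\St(\sigma)$. Put $b_\sigma:=p_\sigma+\tau_\sigma\lambda_\sigma$.
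\item
For each $\sigma$ and $j$, solve (\ref{eq:test}) for $P_j$ at $p_\sigma$ as in Algorithm \ref{alg:local}. Projection to the component $v$ gives a basis of a subspace $W^j_\sigma\subset\C^{\rho_j}$.
\item
For $\sigma<\sigma'$, find a polygonal path from $b_\sigma$ to $b_{\sigma'}$ in $\St(\sigma)\setminus\{f=0\}$ with vertices in $K^n$. Let $W^j_\sigma\to W^j_{\sigma'}$ be given by the transition matrix of (\ref{eq:pfaff}) for $P_j$ along this path.
\item
Let $W^j_\sigma\to W^{j+1}_\sigma$ be given by $D_j(b_\sigma)$.
\item
Express the maps of the steps 5 and 6 in the bases of the step 4.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{th:global}
Algorithm \ref{alg:global} terminates and is correct for every holonomic $M$.
\end{theorem}

\begin{proof}
We show that the output is the complex (\ref{eq:sheaves}). By (S1) each $\Fsc^j$ is constant on the cells. By (\ref{eq:star}), every convergent solution $u$ of $P_j$ at $p_\sigma$ extends uniquely to a holomorphic solution on $\St(\sigma)$. The disc of the step 3 lies in $\St(\sigma)$, so the value of $U=u(w^{(j)})$ at $b_\sigma$ is $y_u(\tau_\sigma)$. Hence Propositions \ref{prop:line} and \ref{prop:test} show that evaluation at $b_\sigma$ is an isomorphism
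$$
\Fsc^j(\sigma)\simeq W^j_\sigma.
$$

The open set $\St(\sigma)\setminus\{f=0\}$ is connected, and it contains $b_{\sigma'}$ for $\sigma\leq\sigma'$. So the path of the step 5 exists, and it can be found by enumeration and Tarski's algorithm. For $u\in\Fsc^j(\sigma)$, the vector $U$ is a single-valued solution of (\ref{eq:pfaff}) on this open set. The transition matrix therefore takes $U(b_\sigma)$ to $U(b_{\sigma'})$, whichever path is chosen. Thus the step 5 gives the restriction maps. The step 6 gives the differentials by the definition of $D_j$.

Finally $\dim W^j_\sigma=\chi_{p_\sigma}(P_j)$ is known, so the steps 4 and 7 terminate by Lemma \ref{lem:linear}.
\end{proof}

\begin{corollary}\label{cor:global}
For each of the following families of groups, one can compute a finite complex of matrices of holonomic fractions which has them as its cohomology groups:
\begin{enumerate}
\item $H^j(S,\Sol(M))$, for a locally closed semi-algebraic set $S\subset X$;
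\item $\Ext^j_{A_n}(M,\Oan(\Omega))$, for a Stein semi-algebraic open set $\Omega\subset X$;
\item $\Ext^j_{A_n}(M,{\cal A}(\omega))$ and $\Ext^j_{A_n}(M,{\cal B}(\omega))$, where ${\cal A}(\omega)$ and ${\cal B}(\omega)$ are the real analytic functions and the hyperfunctions on a semi-algebraic open set $\omega\subset\R^n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take a triangulation in which $S$ is a union of cells. Since $S$ is locally closed, $S\cap\St(\sigma)$ is closed in $\St(\sigma)$ for each cell $\sigma\subset S$. Applying (\ref{eq:star}) to the extension by zero of $\Fsc^j|_S$, we get
$$
R\Gamma(S\cap\St(\sigma),\Fsc^j)=\Fsc^j(\sigma).
$$
Hence the derived direct image of $\Fsc^j|_S$ on the ordered set of cells of $S$ is the diagram $\sigma\mapsto W^j_\sigma$. Taking its derived limit, we see that $R\Gamma(S,\Sol(M))$ is the total complex of
$$
\bigoplus_{j,k}\ \bigoplus_{\sigma_0<\cdots<\sigma_k}W^j_{\sigma_k}\qquad(\sigma_0,\dots,\sigma_k\subset S)
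$$
with the usual alternating differential in $k$. This proves the first assertion. Restriction to a smaller locally closed union of cells is the evident projection.

The other cases follow from the first. By Cartan's Theorem B and its real analytic form, the groups for $\Oan(\Omega)$ and ${\cal A}(\omega)$ are $H^j(\Omega,\Sol(M))$ and $H^j(\omega,\Sol(M))$. For hyperfunctions put $\Omega=\omega+\ii\,\R^n$. Sato's theorem $R\Gamma_\omega(\Omega,\Oan)\simeq{\cal B}(\omega)[-n]$ gives
$$
\Ext^j_{A_n}(M,{\cal B}(\omega))\simeq H^{j+n}_\omega(\Omega,\Sol(M)).
$$
These groups are computed by the shifted mapping cone of the restriction from $\Omega$ to $\Omega\setminus\omega$.
\end{proof}

\section{Dimensions and the zero test}\label{sec:zero}

It remains to pass from the complexes to the dimensions of their cohomology groups. Consider the following problems, in which $n$ is part of the input.
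\begin{description}
\item[(Zero)] Decide whether a given holonomic constant is zero.
\item[(Dim)] Given a holonomic $A_n$-module $M$ and a locally closed semi-algebraic set $S$, compute all $\dim H^j(S,\Sol(M))$.
\item[(Dim$_1$)] Given a holonomic $A_1$-module, compute the dimension of its space of holomorphic solutions on the open unit disc.
\item[(Loc)] Given a holonomic $A_n$-module $M$, compute all $\dim\Ext^j_{A_n}(M,\C\{x\})$.
\item[(Loc$_1$)] Given a holonomic $A_1$-module, compute the dimension of its space of solutions in $\C\{t\}$.
\end{description}
We say that one problem reduces to another if it is solved by an algorithm with an oracle for the other. Two problems are equivalent if each reduces to the other.

\begin{theorem}\label{th:equivalence}
The problems {\rm (Zero)}, {\rm (Dim)} and {\rm (Dim$_1$)} are equivalent. The problems {\rm (Loc)} and {\rm (Loc$_1$)} are equivalent, and they reduce to {\rm (Zero)}.
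\end{theorem}

\begin{proof}
An oracle for (Zero) computes ranks of matrices of holonomic fractions. So (Dim) reduces to (Zero) by Corollary \ref{cor:global}. The problems (Dim$_1$) and (Loc) are special cases of (Dim), and (Loc$_1$) is a special case of (Loc). Two reductions remain.

First we reduce (Zero) to (Dim$_1$). Let $\eta$ be a holonomic constant. Subdivide $[0,1]$ into short intervals and rescale each of them to $[0,1/2]$. Then the transition matrix defining $\eta$ is a product of transition matrices from $0$ to $1/2$ of systems without pole in $|t|<1$. By tensor products and direct sums we obtain
$$
\eta={}^tc\,\Phi(1/2)v,\qquad\Phi'=B\Phi,\quad\Phi(0)=I,
$$
where $B$ has no pole in $|t|<1$. We may assume $v\neq0$. Let $a(t)$ be the least common denominator of $B$, and let $\ell_1,\dots,\ell_s$ be linear forms over $K$ with common kernel $\C v$. Consider the system
$$
ay'=aBy,\qquad\ell_k(y)=t\,\xi_k\quad(1\leq k\leq s),\qquad{}^tc\,y=(t-\tfrac12)\xi_0
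$$
in the unknowns $y,\xi_0,\dots,\xi_s$. It has finite rank, so it defines a holonomic $A_1$-module. Its holomorphic solutions on the unit disc correspond to the multiples $y$ of $\Phi(t)v$ with ${}^tc\,y(1/2)=0$. Their space has dimension $1$ if $\eta=0$, and $0$ otherwise.

Next we reduce (Loc) to (Loc$_1$). Write $c(P):=\dim\Hom_{A_n}(P,\C\{x\})$. In (\ref{eq:resolution}) put $P_{n+1}:=0$ and $Z_j:=\Coker(P_{j+1}\to P_j)$. The cocycles of degree $j$ in $\Hom_{A_n}(P_\bullet,\C\{x\})$ form the space $\Hom_{A_n}(Z_j,\C\{x\})$. Hence
$$
\dim\Ext^j_{A_n}(M,\C\{x\})=c(Z_j)+c(Z_{j-1})-c(P_{j-1}),
$$
where terms with a negative index are zero. So it suffices to compute $c(P)$ for an arbitrary holonomic $P$.

We use the notation of Section \ref{sec:local}. A formal power series solution of (\ref{eq:ode}) is determined by its coefficients of order at most $\nu$. Among these solutions, the image of $u\mapsto y_u$ is therefore defined by finitely many computable conditions $(\ell_k(\partial_t)y)(0)=0$, where each $\ell_k$ is a row of polynomials over $K$. Clear the denominators of (\ref{eq:ode}), and adjoin unknowns $\xi_k$ with the equations $\ell_k(\partial_t)y=t\,\xi_k$. This defines a holonomic $A_1$-module. By Proposition \ref{prop:line}, its space of solutions in $\C\{t\}$ has dimension $c(P)$.
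\end{proof}

Without any oracle we have the following.

\begin{corollary}\label{cor:bounds}
For each group in Corollary \ref{cor:global}, in particular for $\Ext^j_{A_n}(M,\C\{x\})$, an algorithm produces a non-increasing sequence of integer upper bounds for its dimension which is eventually equal to that dimension. In particular, if the group vanishes, the algorithm proves this in finite time.
\end{corollary}

\begin{proof}
Evaluate the minors of the differentials with increasing precision. The largest size of a minor seen to be nonzero is a lower bound for the rank, and it eventually equals the rank.
\end{proof}

We do not claim that one can recognize in general when the final value has been reached. By Theorem \ref{th:equivalence}, this would solve (Zero). The last example shows that the local problem also contains arithmetic questions.

\begin{example}
Let $a,b,c\in K$ with $b\notin\{0,-1,-2,\dots\}$, and put
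$$
s_k:=\sum_{j=0}^k\frac{(a)_j}{(b)_j}\frac{c^j}{j!},\qquad y(t):=\sum_{k\geq0}k!\,s_kt^k.
$$
The series $y$ satisfies a computable differential equation over $K(t)$. Imposing linear conditions on its first coefficients as in the proof above, we get a holonomic $A_1$-module whose formal solution space is $\C y$. Since
$$
s_k={}_1F_1(a;b;c)+O(C^k/k!)
$$
for some $C$, this module has a nonzero convergent solution if and only if ${}_1F_1(a;b;c)=0$.
\end{example}

\end{document}
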